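\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{pg}[subsection]{}
\numberwithin{equation}{subsection}

\newcommand{\mls}{\mathscr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\sHom}{\mls H\!om}
\newcommand{\sEnd}{\mls E\!nd}

\begin{document}

\title[Point objects on abelian varieties: a short proof]{A short proof of the classification of point objects on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of de Jong and Olsson describing the point objects in the derived category of a torsor under an abelian variety. The argument also shows that the theorem is true in every characteristic.
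\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ with algebraic closure $\bar k$, an abelian variety $A/k$ of dimension $d$ with dual $A^t$, and an $A$-torsor $X$. We write $D(X)$ for $D^b(\mathrm{Coh}(X))$.

Let $\mls E$ be a vector bundle on a torsor under an abelian variety $H$. Following Mukai \cite{Mukai78}, we say that $\mls E$ is \emph{homogeneous} if each translate $t_a^*\mls E_{\bar k}$, for $a\in H(\bar k)$, is isomorphic to $\mls E_{\bar k}$, and \emph{semi-homogeneous} if each translate is isomorphic to the tensor product of $\mls E_{\bar k}$ with a line bundle. It is \emph{geometrically simple} if $\End(\mls E_{\bar k})=\bar k$.

Our purpose is to give a short proof of the following theorem of de Jong and Olsson \cite[1.1]{dJO}.

\begin{thm}\label{T:main}
Assume that $k$ has characteristic $0$. An object $F\in D(X)$ satisfies the two conditions
\begin{enumerate}
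\item[(i)] $\Ext^n(F,F)=0$ for all $n<0$,
\item[(ii)] $\dim_k\Ext^0(F,F)=1$ and $\dim_k\Ext^1(F,F)\leq d$,
\end{enumerate}
if and only if
$$
F\simeq i_*\mls E[r]
$$
for an integer $r$, a closed subscheme $i:Z\hookrightarrow X$ which is a torsor under an abelian subvariety $H\subset A$, and a geometrically simple semi-homogeneous vector bundle $\mls E$ on the $H$-torsor $Z$.
\end{thm}

\begin{rem}
The proof in \cite{dJO} rests on a structure theory for semi-homogeneous complexes. One chooses an isogeny of minimal degree, controls its kernel using the commutator pairing and descent of line bundles, writes the complexes as direct images along this isogeny, and decomposes them. The proof also uses the algebraic stack of complexes, Hochschild cohomology, alterations, and, for the ``if'' direction, Mukai's theorem on simple semi-homogeneous bundles \cite[5.8]{Mukai78}. None of this is needed for our proof of \ref{T:main}. Besides standard facts about perfect complexes and abelian varieties \cite{Mumford}, we quote only that the Poincar\'e bundle defines a derived equivalence \cite[2.2]{Mukai81}.
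\end{rem}

\begin{rem}
For vector bundles \ref{T:main} goes back to Mukai \cite{Mukai78}, and Lane \cite{Lane} treats simple sheaves by reducing to that case. Polishchuk \cite{Polishchuk} studies objects invariant under a Lagrangian subvariety of $A\times A^t$, and Li \cite{Li} extends the method of \cite{dJO} to twisted derived categories in characteristic $0$. Variants in positive characteristic appear in \cite{Kurama, Lane}, and the introduction of \cite{Lane} raises the question of whether \ref{T:main} itself holds there. It does; see \ref{T:charp}.
\end{rem}

\subsection{Idea of the proof}
Suppose that $k=\bar k$ and that $F$ satisfies (i) and (ii). As in \cite{Mukai78, dJO}, we consider the stabilizer of $F$ in $A\times A^t$. Near the origin it is cut out by $\dim\Ext^1(F,F)\leq d$ equations, so it has dimension at least $d$. This forces the cohomology sheaves of $F$ to be vector bundles $\mls E_j$ on a translate of an abelian subvariety, with every $\mls E_j^\vee\otimes\mls E_l$ homogeneous.

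It remains to see that only one $\mls E_j$ is nonzero. The usual method, due to Bondal and Orlov \cite[2.2]{BO}, produces a negative self-extension from a nonzero map from the top cohomology sheaf to the bottom one. The structure theory in \cite{dJO} serves to show that such a map exists. We avoid the question by using instead a nonzero map between cohomology sheaves which lowers the degree \emph{as much as possible}. The obstructions to extending it to $F$ lie in Ext groups between sheaves which admit no nonzero maps. These groups vanish, because a homogeneous bundle without sections has no cohomology.

Section \ref{S:bundles} contains this last fact and two other lemmas on sheaves. The extension argument is in section \ref{S:criterion}, and the count of equations is in section \ref{S:stabilizer}. We deduce \ref{T:main} in section \ref{S:proof}, and discuss positive characteristic in section \ref{S:charp}. The way the stabilizer is used to find the support (\ref{P:support} and \ref{P:bundles}) and the Koszul computation \ref{L:koszul} are taken from \cite[4.5, 4.7, 6.2]{dJO}. They are proved again here.

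\section{Homogeneous vector bundles}\label{S:bundles}

In sections \ref{S:bundles}--\ref{S:stabilizer} the field $k$ is algebraically closed, of any characteristic. Let $\mls P$ be the normalized Poincar\'e bundle on $A\times A^t$. We identify points of $A^t(k)$ with line bundles on $A$, and for $a\in A(k)$ we write $\mls P_a$ for the restriction of $\mls P$ to $\{a\}\times A^t$.

The next lemma for $\mathbf K=A^t$, and its application to homogeneous bundles, are due to Mukai \cite[\S 3]{Mukai81}; see also \cite[4.17]{Mukai78}.

\begin{lem}\label{L:support}
Let $\mathbf K\subset A^t$ be an abelian subvariety, and let $\mls G$ be a coherent sheaf on $A$ with $\mls G\otimes\mls L\simeq\mls G$ for all $\mls L\in\mathbf K(k)$. Then
$$
\dim\Supp(\mls G)\leq d-\dim\mathbf K.
$$
\end{lem}
\begin{proof}
The dual of the inclusion of $\mathbf K$ is the homomorphism
$$
q:A\rightarrow\mathbf K^t,\ \ a\mapsto\mls P_a|_{\mathbf K}.
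$$
It is surjective, so its fibers have dimension $d-\dim\mathbf K$. We show that $q$ is constant on each irreducible component of $\Supp(\mls G)$. Since two closed points of a component are joined by an irreducible curve, it is enough to show that $q\circ f$ is constant whenever $f:C\rightarrow A$ is a map from a smooth connected projective curve with image in $\Supp(\mls G)$.

No fiber of $f^*\mls G$ is zero, so its quotient by torsion is a vector bundle $\mls V$ of some rank $s>0$. For $\mls L\in\mathbf K(k)$ we have $\mls V\otimes f^*\mls L\simeq\mls V$, and comparing determinants gives $f^*\mls L^{\otimes s}\simeq\mls O_C$. As $\mathbf K(k)$ is divisible, $f^*\mls L$ is trivial for every $\mls L\in\mathbf K(k)$. By the seesaw theorem, the pullback of $\mls P$ to $C\times\mathbf K$ comes from $\mathbf K$. Its restriction to $\{c\}\times\mathbf K$, which is $q(f(c))$, is therefore independent of $c$.
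\end{proof}

\begin{lem}\label{L:vanishing}
If $\mls V$ is a homogeneous vector bundle on $A$ with $H^0(A,\mls V)=0$, then $H^n(A,\mls V)=0$ for all $n$.
\end{lem}
\begin{proof}
The functor
$$
\Psi:D(A^t)\rightarrow D(A),\ \ N\mapsto R\mathrm{pr}_{1*}(\mls P\otimes\mathrm{pr}_2^*N)
$$
is an equivalence \cite[2.2]{Mukai81}. It sends the skyscraper sheaf at $\mls L$ to $\mls L$, and $t_a^*\Psi(N)\simeq\Psi(N\otimes\mls P_a)$ for $a\in A(k)$.

Write $\mls V=\Psi(N)$. Then $N\otimes\mls P_a\simeq N$ for all $a$, so the cohomology sheaves of $N$ have finite length by \ref{L:support}, applied on $A^t$. Since $\Psi$ takes nonzero sheaves of finite length to nonzero vector bundles, we have $\mls H^j(\Psi(N))\simeq\Psi(\mls H^j(N))$, and $N$ is a sheaf. If $k(0)$ denotes the skyscraper sheaf at the origin of $A^t$, then
$$
H^n(A,\mls V)\simeq\Ext^n(k(0),N).
$$
The vanishing of this group for $n=0$ means that the origin is not in the support of the finite length sheaf $N$. The group then vanishes for all $n$.
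\end{proof}

\begin{lem}\label{L:koszul}
Let $i:Z\hookrightarrow A$ be a translate of an abelian subvariety $H$ of codimension $c$, and let $\mls V$ and $\mls W$ be vector bundles on $Z$. Then for every $n$
$$
\dim\Ext^n_A(i_*\mls V,i_*\mls W)\leq\sum_{b=0}^c\binom cb\dim H^{n-b}(Z,\mls V^\vee\otimes\mls W).
$$
\end{lem}
\begin{proof}
The scheme $Z$ is a fiber of the smooth map $A\rightarrow A/H$, so on some open set containing $Z$ it is cut out by a regular sequence of $c$ functions. These functions annihilate $i_*\mls V$. Computing $\mls T\!or_b(i_*\mls O_Z,i_*\mls V)$ with their Koszul complex, we get
$$
\mls H^{-b}(Li^*i_*\mls V)\simeq\mls V^{\oplus\binom cb}.
$$
Now use $\Ext^n_A(i_*\mls V,i_*\mls W)\simeq\Ext^n_Z(Li^*i_*\mls V,\mls W)$ and filter $Li^*i_*\mls V$ by its truncations.
\end{proof}

\section{A criterion for a complex to be a sheaf}\label{S:criterion}

\begin{lem}\label{L:criterion}
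Let $F\in D(A)$ satisfy $\End(F)=k$ and $\Ext^{<0}(F,F)=0$, and set $F^j:=\mls H^j(F)$. Assume that for all $j$ and $l$
\begin{equation}\label{E:hyp}
\Hom(F^j,F^l)=0\ \ \Longrightarrow\ \ \Ext^*(F^j,F^l)=0.
\end{equation}
Then $F$ is a shift of a sheaf.
\end{lem}
\begin{proof}
Choose a nonzero map $\varphi:F^m\rightarrow F^n$ with $m-n$ as large as possible. Identity maps are allowed, so $m\geq n$. By maximality and \eqref{E:hyp} we have $\Ext^*(F^j,F^l)=0$ whenever $j-l>m-n$. Hence
$$
\Ext^*(\tau_{>m}F,\tau_{\leq n}F)=0,\qquad\Ext^*(F^m,\tau_{<n}F)=0.
$$
By the truncation triangles, both of the natural maps
\begin{align*}
\Hom(\tau_{\geq m}F,(\tau_{\leq n}F)[n-m])&\rightarrow\Hom(F^m[-m],(\tau_{\leq n}F)[n-m])\\
&\rightarrow\Hom(F^m,F^n)
\end{align*}
are therefore bijective. Let $\psi$ be the element which maps to $\varphi$. The composition
$$
f:F\longrightarrow\tau_{\geq m}F\stackrel{\psi}{\longrightarrow}(\tau_{\leq n}F)[n-m]\longrightarrow F[n-m]
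$$
induces $\varphi$ on $\mls H^m$, so it is a nonzero element of $\Ext^{n-m}(F,F)$. It follows that $m=n$ and that $f$ is a nonzero scalar. But $f$ factors through both $\tau_{\geq m}F$ and $\tau_{\leq m}F$, so it is zero on $F^j$ for $j\neq m$. Thus $F^j=0$ for $j\neq m$.
\end{proof}

\section{The stabilizer}\label{S:stabilizer}

\begin{pg}
Set $\mathbf G:=A\times A^t$. For $g=(a,\mls L)\in\mathbf G(k)$ and $F\in D(A)$ put
$$
gF:=t_a^*F\otimes\mls L.
$$
Since line bundles in $A^t(k)$ are translation invariant, this is an action of $\mathbf G(k)$ on isomorphism classes. Let $\Gamma\subset\mathbf G(k)$ be the stabilizer of the class of $F$.
\end{pg}

\begin{prop}\label{P:stabilizer}
Suppose that $\End(F)=k$ and $\Ext^{<0}(F,F)=0$, and let $e:=\dim\Ext^1(F,F)$. Then $\Gamma$ is Zariski closed and has dimension at least $2d-e$.
\end{prop}
\begin{proof}
On $A\times\mathbf G=A\times A\times A^t$ consider the perfect complexes
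$$
F_0:=\mathrm{pr}_1^*F,\qquad F_1:=(\mathrm{pr}_1+\mathrm{pr}_2)^*F\otimes\mathrm{pr}_{13}^*\mls P.
$$
Their derived restrictions to $A\times\{g\}$ are $F$ and $gF$. The projection $p:A\times\mathbf G\rightarrow\mathbf G$ is proper and flat, so
$$
M:=Rp_*R\sHom(F_0,F_1)
$$
is perfect and its formation commutes with base change \cite[Tag 0B91]{stacks}. In particular, its derived fiber at $g$ is $R\Hom(F,gF)$.

Represent $M$ on an affine neighborhood $U$ of $0$ by a bounded complex of finite free modules. After shrinking $U$ and splitting off acyclic summands, we may assume that the differentials vanish at $0$. The term of degree $n$ then has rank $\dim\Ext^n(F,F)$, so
$$
M|_U\simeq\bigl(\mls O_U\stackrel{\delta}{\longrightarrow}\mls O_U^{\oplus e}\longrightarrow\cdots\bigr),
$$
starting in degree $0$. Let $T\subset U$ be the zero scheme of $\delta$. It contains $0$ and is defined by $e$ equations, so by Krull's height theorem its dimension at $0$ is at least $2d-e$.

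We claim that $\Gamma\cap U=T(k)$ after shrinking $U$. If $g\in\Gamma\cap U$ then the kernel of $\delta(g)$ is $\Hom(F,gF)\neq0$, so $g\in T(k)$. In the other direction, the section $1$ is a cocycle of $M|_T$, and so it defines a morphism
$$
\phi:F_0|_{A\times T}\rightarrow F_1|_{A\times T}.
$$
Over $0\in T$ this is a nonzero endomorphism of $F$, hence an isomorphism. By Nakayama's lemma and the properness of $A$, the support of the cone of $\phi$ projects to a closed subset of $T$ not containing $0$. Once this subset is removed from $U$, the map $\phi$ is an isomorphism and $T(k)\subset\Gamma$. This proves the claim.

The closure $\overline\Gamma$ of $\Gamma$ in $\mathbf G(k)$ is a group, and by the claim $\Gamma$ contains its nonempty open subset $\overline\Gamma\cap U$. So $\Gamma$ is an open, and therefore closed, subgroup of $\overline\Gamma$. Thus $\Gamma=\overline\Gamma$, and the claim gives the bound on the dimension.
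\end{proof}

\section{Proof of \ref{T:main}}\label{S:proof}

Let $F$ satisfy (i) and (ii). In \ref{P:support}--\ref{P:sheaf} we assume that $k$ is algebraically closed and identify $X$ with $A$. As before, $F^j$ denotes $\mls H^j(F)$.

\begin{pg}\label{P:support}
By \ref{P:stabilizer} the identity component of $\Gamma$, with its reduced structure, is an abelian subvariety $\mathbf S\subset A\times A^t$ of dimension at least $d$. Let $H\subset A$ be its image under the first projection, and let $\mathbf K\subset A^t$ be the reduced identity component of the kernel of $\mathbf S\rightarrow H$. Then $\dim H+\dim\mathbf K\geq d$, and
\begin{equation}\label{E:invariance}
t_a^*F^j\otimes\mls L\simeq F^j\quad\text{for all $j$ and all $(a,\mls L)\in\mathbf S(k)$.}
\end{equation}
The support $Y$ of $F$ is therefore stable under $H$, and by \ref{L:support}
$$
\dim Y\leq d-\dim\mathbf K\leq\dim H.
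$$
So $Y$ is a finite union of translates of $H$.
\end{pg}

\begin{pg}\label{P:bundles}
Choose an affine open subset $\Spec(R)\subset A/H$ containing the finite image of $Y$, and let $W\subset A$ be its preimage. Since $R\sHom(F,F)$ is supported on $Y\subset W$, multiplication by functions gives a homomorphism of $k$-algebras
$$
R\rightarrow\End(F|_W)=\End(F)=k.
$$
Its kernel is a maximal ideal which annihilates every $F^j|_W$. If $i:Z\hookrightarrow A$ is the corresponding fiber of $A\rightarrow A/H$, it follows that $F^j=i_*\mls E_j$ for coherent sheaves $\mls E_j$ on $Z$.

By \eqref{E:invariance}, for each $a\in H(k)$ there is a line bundle $\mls L$, \emph{independent of $j$}, such that
\begin{equation}\label{E:same}
t_a^*\mls E_j\simeq\mls E_j\otimes i^*\mls L^{-1}.
\end{equation}
As $H(k)$ acts transitively on $Z(k)$, the fibers of $\mls E_j$ have constant dimension. Since $Z$ is reduced, $\mls E_j$ is a vector bundle, and it is semi-homogeneous by \eqref{E:same}.
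\end{pg}

\begin{pg}\label{P:sheaf}
By \eqref{E:same} each $\mls E_j^\vee\otimes\mls E_l$ is a homogeneous bundle on $Z\simeq H$. If
$$
\Hom(F^j,F^l)=H^0(Z,\mls E_j^\vee\otimes\mls E_l)
$$
is zero, then this bundle has no cohomology by \ref{L:vanishing}, and so $\Ext^*(F^j,F^l)=0$ by \ref{L:koszul}. Thus \ref{L:criterion} applies, and $F\simeq i_*\mls E[r]$ with $\mls E=\mls E_{-r}$ for some $r$. Finally, $\End(\mls E)=\End(F)=k$.
\end{pg}

\begin{pg}\label{P:descent}
Now let $k$ be arbitrary. Ext groups commute with extension of the ground field, so by the above $F_{\bar k}[-r]$ is the direct image of a simple semi-homogeneous bundle $\overline{\mls E}$ on a torsor $\overline Z\subset X_{\bar k}$ under an abelian subvariety $\overline H\subset A_{\bar k}$. In particular, $F[-r]$ is a sheaf. Let $i:Z\hookrightarrow X$ be the closed subscheme defined by its annihilator, write $F[-r]=i_*\mls E$, and let $H\subset A$ be the scheme-theoretic image of the difference map $Z\times Z\rightarrow A$. These constructions commute with field extension, so $(H,Z,\mls E)$ becomes $(\overline H,\overline Z,\overline{\mls E})$ over $\bar k$. All the properties of $(H,Z,\mls E)$ required in \ref{T:main} can be checked over $\bar k$, so the ``only if'' direction is proved.
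\end{pg}

\begin{pg}\label{P:converse}
For the ``if'' direction we may assume that $k=\bar k$ and $F=i_*\mls E$. Condition (i) holds because $F$ is a sheaf, and $\End(F)=\End(\mls E)=k$. Setting $h:=\dim H$, we get from \ref{L:koszul}
$$
\dim\Ext^1(F,F)\leq\dim H^1(Z,\sEnd(\mls E))+(d-h).
$$
It therefore suffices to show that
\begin{equation}\label{E:h1}
\dim H^1(Z,\sEnd(\mls E))=h.
\end{equation}
Since $k$ has characteristic $0$, we have $\sEnd(\mls E)=\mls O_Z\oplus\sEnd_0(\mls E)$, where $\sEnd_0(\mls E)$ is the bundle of endomorphisms of trace zero. This bundle is homogeneous because $\mls E$ is semi-homogeneous, and it has no nonzero sections because $\mls E$ is simple. By \ref{L:vanishing} it has no cohomology. So $H^1(Z,\sEnd(\mls E))=H^1(Z,\mls O_Z)$, which has dimension $h$. This proves \eqref{E:h1}, and with it \ref{T:main}.\qed
\end{pg}

\section{Positive characteristic}\label{S:charp}

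In \cite[6.1]{dJO} the dimension of the stabilizer is read off from its tangent space, which requires characteristic $0$. Counting equations, as in \ref{P:stabilizer}, does not.

\begin{thm}\label{T:charp}
The equivalence in \ref{T:main} holds over every field $k$.
\end{thm}
\begin{proof}
The characteristic plays no role in sections \ref{S:bundles}--\ref{S:stabilizer} or in \ref{P:support}--\ref{P:descent}, so the ``only if'' direction is already proved. In \ref{P:converse} it was used only to obtain \eqref{E:h1}. In its place we may quote \cite[5.8]{Mukai78}: a simple vector bundle $\mls E$ on an abelian variety of dimension $h$, over an algebraically closed field of any characteristic, is semi-homogeneous if and only if $H^1(\sEnd(\mls E))$ has dimension $h$.
\end{proof}

\end{document}
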